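\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KM}{\mathcal{K}^{<}(M)}
\newcommand{\Tcl}{\mathfrak{T}^{\mathrm{cl}}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title[The small index property without generics]{The small index property in AECs without generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

To reconstruct a structure $M$ from its automorphism group, one usually begins by recovering the topology of $\Aut(M)$ from the abstract group. The main tool for this is the \emph{small index property} (SIP). For a structure of cardinality $\kappa$, we take this to mean that every subgroup of $\Aut(M)$ of index at most $\kappa$ is open.\footnote{The name is also used with the bound $<2^{\kappa}$, or $<|\Aut(M)|$, on the index. The bound $\leq\kappa$ is the one in the main theorems of \cite{GV} and \cite{LS}.}

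Lascar and Shelah \cite{LS} established the SIP for saturated structures of uncountable cardinality $\kappa=\kappa^{<\kappa}$. Ghadernezhad and Villaveces \cite{GV} carried their method over to abstract elementary classes (AECs). In place of saturation they assume
\begin{itemize}
\item that $M$ is homogeneous, and
\item that its small strong submodels can be amalgamated together with sequences of automorphisms.
\end{itemize}
We give a shorter proof of their theorem, under the same hypotheses (Theorem \ref{thm:main}, in section \ref{sec:main}):

\begin{thm*}[Ghadernezhad--Villaveces]
Suppose that $\K$ is an AEC, that $M\in\K$ is homogeneous of cardinality $\kappa=\kappa^{<\kappa}>\LS(\K)$, and that $\KM$ is a strong amalgamation class. Then every subgroup of $\Aut(M)$ of index at most $\kappa$ contains $\Aut_A(M)$ for some $A\in\KM$, and so is open in $\Tcl$.
\end{thm*}

The proof in \cite{GV}, the only earlier one known to us, rests on a theory of \emph{generic sequences} of automorphisms. A back-and-forth argument shows that generic sequences which agree on a small invariant model are conjugate (Lemma 3.4 there). A second transfinite construction translates the rows of a matrix of automorphisms so that all its transversals become generic (Lemma 3.9). From the matrix one extracts a generic sequence suitably placed with respect to the subgroup $H$ (Proposition 4.2). A third construction, which invokes the back-and-forth at every node of a binary tree, then produces too many cosets of $H$.

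Here generic sequences, and the three results about them, are not needed. A single induction, with one amalgamation at each step, solves the equations
\[
g_\sigma\,u_r\,t_{r,\xi}\,g_\sigma^{-1}=v_r\qquad(r^\frown\xi\subseteq\sigma),
\]
where $r$ is a node and $\sigma$ a branch of the tree ${}^{<\kappa}\kappa$, and the $t_{r,\xi}$ are coset representatives. If $H$ were not open, we could then pick a branch $\sigma$ for which $g_\sigma Hg_\sigma^{-1}$ differs from every conjugate of $H$.

Several ingredients come from earlier work. Trees of conjugating maps are used in \cite{LS}, and by Hodges, Hodkinson, Lascar and Shelah \cite{HHLS} for countable structures. Multiplying an automorphism by coset representatives, in order to move it into or out of $H$, is the idea behind the matrix argument of \cite{LS,GV}. Melles and Shelah \cite[Theorem 1.9]{MS} already solve a tree of conjugacy equations directly. They do so by means of forking, for saturated stable models whose cardinality has countable cofinality, with all unknowns attached to branches and an equation for each pair of branches. They also diagonalize against a list of cosets \cite[Theorem 3.4]{MS}. The point we add is to attach the unknowns $u_r,v_r$ to the \emph{nodes}, and to let the successors of a node run through the coset representatives. Each step then involves fewer than $\kappa$ equations, to which the amalgamation hypothesis applies directly.

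Sections \ref{sec:setting}--\ref{sec:main} contain the whole proof, which uses no result from these papers. In the last section we apply the same equations to automatic continuity.

\section{Setting}\label{sec:setting}

Throughout, $(\K,\preccurlyeq)$ is an AEC and $M\in\K$ has cardinality $\kappa=\kappa^{<\kappa}>\LS(\K)\geq\aleph_0$. Thus $\kappa$ is uncountable, and it is regular by K\"onig's theorem. A set is \emph{small} if it has fewer than $\kappa$ elements.

\subsection{Notation}
\begin{itemize}
\item $\KM$ is the set of all small $A\preccurlyeq M$.
\item $G=\Aut(M)$, and $G_A=\Aut_A(M)$ is the pointwise stabilizer of $A$. We write $fg$ for $f\circ g$, and say that $f$ \emph{preserves} $A$ if $f[A]=A$.
\item $\Tcl$ is the topology on $G$ generated by the cosets of the groups $G_{\mathrm{cl}(X)}$, where $X\subseteq M$ is small and $\mathrm{cl}(X)=\bigcap\{N:X\subseteq N\preccurlyeq M\}$. In particular, the cosets of $G_A$ are open for $A\in\KM$.
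\end{itemize}
We assume that $M$ is \emph{homogeneous}: every isomorphism between members of $\KM$ extends to an element of $G$.

\subsection{Two properties of small submodels}

By the L\"owenheim--Skolem axiom, each small subset of $M$ is contained in a member of $\KM$. By coherence, $\subseteq$ and $\preccurlyeq$ coincide on $\KM$. By the chain axioms and the regularity of $\kappa$, the union of a nonempty small well-ordered chain in $\KM$ is again in $\KM$. We need two standard consequences.

\begin{fact}\label{fact:close}
If $X\subseteq M$ and $F\subseteq G$ are small, then some $N\in\KM$ contains $X$ and is preserved by every $f\in F$.
\end{fact}

\begin{proof}
Choose $A_n\in\KM$ for $n<\omega$ so that $X\subseteq A_0$ and $A_{n+1}$ contains $A_n$, $f[A_n]$ and $f^{-1}[A_n]$ for all $f\in F$. Take $N=\bigcup_n A_n$.
\end{proof}

\begin{fact}\label{fact:glue}
Let $(A_j:j\in J)$ be an increasing chain in $\KM$, with $J$ nonempty and well-ordered. Suppose that $f_j\in G$ preserves $A_j$, and that $f_k$ agrees with $f_j$ on $A_j$ whenever $j<k$. If $J$ is small, or if $\bigcup_jA_j=M$, then some $f\in G$ agrees with $f_j$ on $A_j$ for every $j$.
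\end{fact}

\begin{proof}
The map $\bigcup_j(f_j\rest A_j)$ is an automorphism of $\bigcup_jA_j$. When $J$ is small, it extends to $M$ by homogeneity.
\end{proof}

\section{Amalgamating sequences of automorphisms}\label{sec:amalg}

We recall the amalgamation hypothesis, combining Definitions 3.1 and 3.5 of \cite{GV}, and then put it in the form needed for the induction.

\begin{defn}\label{def:sap}
$\KM$ is a \emph{strong amalgamation class} if the following holds for every small set $I$. Let $A\preccurlyeq B_1,B_2$ be members of $\KM$. For $i\in I$, let $f_i^1\in\Aut(B_1)$ and $f_i^2\in\Aut(B_2)$ restrict to the same automorphism of $A$. Then there are $B_3\in\KM$, maps $\varphi_1,\varphi_2\in G_A$ and $f_i^3\in\Aut(B_3)$ such that
\[
\varphi_k[B_k]\preccurlyeq B_3\quad\text{and}\quad f_i^3\varphi_k=\varphi_kf_i^k\ \text{ on }B_k\qquad(i\in I,\ k=1,2).
\]
\end{defn}

From now on we assume that $\KM$ is a strong amalgamation class. This lets us turn a solution of our equations on a small model into a solution on $M$, without disturbing the values of the $u$'s and $v$'s on a prescribed small set.

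\begin{lem}\label{lem:solve}
Let $A\in\KM$, and let $I$ and $X\subseteq M$ be small. Suppose that $g,u_i,t_i,v_i\in G$ preserve $A$, and that $gu_it_ig^{-1}=v_i$ on $A$, for all $i\in I$. Then there are $g',u_i',v_i'\in G$ such that $g'=g$ on $A$ and, for all $i\in I$,
\[
u_i'=u_i\ \text{ and }\ v_i'=v_i\ \text{ on }X,\qquad g'u_i't_i(g')^{-1}=v_i'\ \text{ on }M.
\]
\end{lem}

\begin{proof}
By Fact \ref{fact:close}, take $B\in\KM$ containing $A\cup X$ and preserved by all the given maps. Apply Definition \ref{def:sap} with $B_1=B_2=B$, $f_i^1=(gu_it_ig^{-1})\rest B$ and $f_i^2=v_i\rest B$. By homogeneity, extend each $f_i^3$ to some $f_i\in G$. Then
\begin{equation}\label{eq:amalgam}
\varphi_1^{-1}f_i\varphi_1=gu_it_ig^{-1}\quad\text{and}\quad\varphi_2^{-1}f_i\varphi_2=v_i\qquad\text{on }B.
\end{equation}
Put
\[
g'=\varphi_2^{-1}\varphi_1g,\qquad
u_i'=g^{-1}(\varphi_1^{-1}f_i\varphi_1)\,g\,t_i^{-1},\qquad
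v_i'=\varphi_2^{-1}f_i\varphi_2 .
\]
Cancellation gives $g'u_i't_i(g')^{-1}=v_i'$. Since $gt_i^{-1}$ preserves $B$, \eqref{eq:amalgam} gives $u_i'=u_i$ and $v_i'=v_i$ on $B$. Finally, $g'=g$ on $A$, because $g$ preserves $A$ and $\varphi_1,\varphi_2\in G_A$.
\end{proof}

\section{Proof of the SIP}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that $\K$ is an AEC, that $M\in\K$ is homogeneous of cardinality $\kappa=\kappa^{<\kappa}>\LS(\K)$, and that $\KM$ is a strong amalgamation class. Then every subgroup of $\Aut(M)$ of index at most $\kappa$ contains $\Aut_A(M)$ for some $A\in\KM$, and so is open in $\Tcl$.
\end{thm}

Let $\mathcal S={}^{<\kappa}\kappa$. Its elements are called \emph{nodes}, and the functions $\sigma:\kappa\to\kappa$ are called \emph{branches}. We write $\ell(s)$ for the length of a node $s$; the relation $\subseteq$ is that of being an initial segment. The theorem will follow from the next proposition, which is proved in subsection \ref{sub:tree}.

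\begin{prop}\label{prop:tree}
For each $A\in\KM$, let $(t_{A,\xi}:\xi<\kappa)$ be a sequence in $G_A$. Then there are $N_r\in\KM$ and $u_r,v_r\in G_{N_r}$ for each node $r$, and $g_\sigma\in G$ for each branch $\sigma$, such that, writing $t_{r,\xi}$ for $t_{N_r,\xi}$,
\begin{equation}\label{eq:tree}
g_\sigma\,u_r\,t_{r,\xi}\,g_\sigma^{-1}=v_r\qquad\text{whenever }r^\frown\xi\subseteq\sigma.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $[G:H]\leq\kappa$, and suppose that $H$ contains no $G_A$ with $A\in\KM$. Allowing repetitions, list the conjugates of $H$ as $(H_\alpha:\alpha<\kappa)$. For each $A\in\KM$, let $(t_{A,\xi}:\xi<\kappa)$ be a sequence in $G_A$ meeting every left coset of $H\cap G_A$ in $G_A$. Both lists exist by the bound on the index. Apply Proposition \ref{prop:tree}.

For each node $r$ we have $u_r\in G_{N_r}$, so the elements $u_rt_{r,\xi}$ ($\xi<\kappa$) again represent all left cosets of the proper subgroup $H\cap G_{N_r}$ of $G_{N_r}$. Thus some of them lie in $H$ and some do not. We can therefore define a branch $\sigma$ as follows: given $r=\sigma\rest\alpha$, choose $\sigma(\alpha)$ so that
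\begin{equation}\label{eq:diag}
u_rt_{r,\sigma(\alpha)}\in H\iff v_r\notin H_\alpha .
\end{equation}
Now $g_\sigma Hg_\sigma^{-1}=H_\alpha$ for some $\alpha$. For $r=\sigma\rest\alpha$, equation \eqref{eq:tree} shows that $u_rt_{r,\sigma(\alpha)}\in H$ if and only if $v_r\in H_\alpha$. This contradicts \eqref{eq:diag}.

Hence $H$ contains some $G_A$, and it is open, being a union of cosets of $G_A$.
\end{proof}

\subsection{Construction along the tree}\label{sub:tree}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Enumerate $M$ as $(m_\alpha:\alpha<\kappa)$. Fix a well-order $<$ of $\mathcal S$ in which every node comes after its proper initial segments and has fewer than $\kappa$ predecessors. To obtain one, use $\kappa^{<\kappa}=\kappa$ to enumerate $\mathcal S$ in type $\kappa$, replace each entry by the list of all its initial segments in order of length, and keep only first occurrences. Each node then has fewer than $\kappa$ predecessors, since $\kappa$ is regular.

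By induction along $<$ we choose, for each node $s$, a model $N_s\in\KM$ and elements $g_s$ and $u_r^s,v_r^s$ (for $r\subseteq s$) of $G$, \emph{all preserving} $N_s$. The maps $u_r^s,v_r^s$ are the approximations to $u_r,v_r$ at step $s$. We require:
\begin{enumerate}
\item $m_{\ell(s)}\in N_s$, and $N_q\subseteq N_s$ for all $q<s$;
\item $u_s^s=v_s^s=\mathrm{id}_M$;
\item if $q<s$ and $r$ is an initial segment of both $q$ and $s$, then $u_r^s=u_r^q$ and $v_r^s=v_r^q$ on $N_q$;
\item if $q\subsetneq s$, then $g_s=g_q$ on $N_q$;
\item if $r^\frown\xi\subseteq s$, then $g_s\,u_r^s\,t_{r,\xi}\,g_s^{-1}=v_r^s$.
\end{enumerate}
Note that the equation in (5) forces $t_{r,\xi}$ to preserve $N_s$ as well.

For $s=\emptyset$, take any $N_s\in\KM$ containing $m_0$, and let all three maps be the identity. For $s\neq\emptyset$, put
\[
A=\bigcup_{q\subsetneq s}N_q,\qquad X=\bigcup_{q<s}N_q .
\]
Then $A\in\KM$ and $X$ is small. For $r\subsetneq s$, write $t_r=t_{r,s(\ell(r))}$. By Fact \ref{fact:glue}, and conditions (1), (3) and (4) at earlier steps, there are
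\begin{itemize}
\item $\hat g\in G$ agreeing with $g_q$ on $N_q$ for every $q\subsetneq s$;
\item for each $r\subsetneq s$, maps $\hat u_r,\hat v_r\in G$ agreeing with $u_r^q,v_r^q$ on $N_q$ for every $q<s$ with $r\subseteq q$.
\end{itemize}

Whenever $r\subseteq q\subsetneq s$, the maps $\hat g,\hat u_r,t_r,\hat v_r$ preserve $N_q$ and satisfy $\hat g\hat u_rt_r\hat g^{-1}=\hat v_r$ on $N_q$. For $q\neq r$, this follows from (5) at step $q$. For $q=r$, it holds because $\hat g$ preserves $N_r$, while $\hat u_r,t_r,\hat v_r$ all belong to $G_{N_r}$. For each fixed $r$ these models $N_q$ have union $A$, so the four maps preserve $A$ and satisfy the equation on $A$.

We may thus apply Lemma \ref{lem:solve} to $A$, $X$ and these maps, with $I=\{r:r\subsetneq s\}$. Call the resulting maps $g_s,u_r^s,v_r^s$; they satisfy (3), (4) and (5). Define $u_s^s,v_s^s$ by (2). By Fact \ref{fact:close}, choose $N_s\in\KM$ containing $X\cup\{m_{\ell(s)}\}$ and preserved by $g_s$ and all the $u_r^s,v_r^s$. This completes the induction.

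By (1), the models along any branch form an increasing chain with union $M$. Hence so do the models $N_s$ with $s\supseteq r$, ordered by $<$, for any node $r$. By (3), (4) and Fact \ref{fact:glue}, there are $u_r,v_r\in G$ agreeing with $u_r^s,v_r^s$ on $N_s$ for all $s\supseteq r$, and $g_\sigma\in G$ agreeing with $g_s$ on $N_s$ for all nodes $s\subseteq\sigma$. By (2), we have $u_r,v_r\in G_{N_r}$. By (5), equation \eqref{eq:tree} holds on every $N_s$ with $r^\frown\xi\subseteq s\subseteq\sigma$, and therefore on $M$.
\end{proof}

\section{An application to automatic continuity}

Proposition \ref{prop:tree} does not mention a subgroup, so it can also be applied to other large subsets of $G$. We obtain an analogue of the automatic continuity theorem of Kechris and Rosendal \cite{KR} for Polish groups with ample generics. Part (1) below is a version for $\kappa$ of the Steinhaus property of Rosendal and Solecki \cite{RS}, and the passage from (1) to (2) is their argument.

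\begin{cor}
Assume the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item If $W=W^{-1}\subseteq G$ and $G=\bigcup_{\alpha<\kappa}c_\alpha W$ for some $c_\alpha\in G$, then $G_A\subseteq W^8$ for some $A\in\KM$.
\item Every homomorphism $\pi$ from $(G,\Tcl)$ to a topological group with a dense subset of size at most $\kappa$ is continuous.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Choose $t_{A,\xi}\in G_A\cap c_\xi W$ if this set is nonempty, and let $t_{A,\xi}$ be the identity otherwise. Then $G_A\subseteq\bigcup_\xi t_{A,\xi}W^2$. Apply Proposition \ref{prop:tree}.

There is a node $r$ such that, for every $\xi$, some branch $\sigma\supseteq r^\frown\xi$ has $g_\sigma\in c_{\ell(r)}W$. Otherwise, choosing at each level a value $\xi$ for which this fails, we would obtain a branch $\sigma$ with $g_\sigma$ in no $c_\alpha W$. For such a node put $z=c_{\ell(r)}^{-1}v_rc_{\ell(r)}$. By \eqref{eq:tree}, we have $u_rt_{r,\xi}\in WzW$ for all $\xi$, and so
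\[
G_{N_r}=u_rG_{N_r}\subseteq WzW^3 .
\]
Since the identity belongs to the left-hand side, $z\in W^4$. Hence $G_{N_r}\subseteq W^8$.

(2) Given a neighborhood $U$ of the identity in the target group, choose a symmetric open neighborhood $V$ of the identity with $V^{16}\subseteq U$. At most $\kappa$ left translates of $V$ cover the target, and the preimage of each is contained in a left translate of $W=\pi^{-1}[V^2]$. By (1), $\pi[G_A]\subseteq V^{16}\subseteq U$ for some $A\in\KM$.
\end{proof}

\end{document}
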